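\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{hypoA}{Assumption A}
\newtheorem*{hypoB}{Assumption B}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Harris and Perron--Frobenius theorems in random environment]{Harris and Perron--Frobenius theorems for positive kernels in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of non-conservative positive kernels on a general state space, driven by a stationary ergodic environment. We give a drift condition and a minorization condition which together are necessary and sufficient for almost sure exponential convergence to random Perron eigenelements in weighted total variation norm. No mixing of the environment and no moment of the minorization constants is required. For kernels with a small set we then obtain a classification which involves no prescribed norm. It depends on a single convex function $F$, the growth rate under a local perturbation: eigenelements exist if and only if $F'(0+)>0$, and there is a spectral gap in some weighted space if and only if $F'(0-)>0$. As applications, we prove a Kesten--Stigum theorem and a strong law of large numbers for branching processes with general types in random environment, and exponential relaxation for growth-fragmentation equations with a random division rate.
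\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear population model in a changing environment is a product of positive operators. If $M_n(x,dy)$ is the mean number of individuals of type $y\in\X$ left at time $n+1$ by one individual of type $x$, then the mean population issued from $\mu$ is $\mu M_{0,n}$, where $M_{0,n}=M_0\cdots M_{n-1}$. The same products describe absorbed Markov chains, linear PDEs with time-dependent coefficients and directed polymers. Suppose that $(M_n)$ is stationary and ergodic. When $\X$ is finite and a primitivity condition holds, the random Perron--Frobenius theorem \cite{FK,AGD,Hen97} provides stationary sequences of numbers $\lambda_n$, functions $h_n$ and measures $\gamma_n$ such that $M_nh_{n+1}=\lambda_nh_n$, $\gamma_nM_n=\lambda_n\gamma_{n+1}$ and
\begin{equation}\label{eq:intro}
\mu M_{0,n}\sim\lambda_0\cdots\lambda_{n-1}\,\mu(h_0)\,\gamma_n .
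\end{equation}

On an infinite space, mass may escape to infinity and \eqref{eq:intro} may fail. In a constant environment this is understood at two levels. The theory of Vere-Jones and Nummelin \cite{VJ,Num} says when eigenelements exist. Harris's theorem \cite{MT}, extended to non-conservative semigroups by Bansaye, Cloez, Gabriel and Marguet \cite{BCGM} (see also \cite{CV}), characterizes exponential convergence by means of Lyapunov functions and small sets. The paper \cite{BCGM} closes by asking for a non-homogeneous theory which does not require coming down from infinity, and for its application to branching processes with infinitely many types in varying environment. We develop both levels of the theory, and this application, for stationary ergodic environments.

\medskip
{\bf Main results and method.}
Let $V$ be a weight and $\Lambda_V$ the Lyapunov exponent of $M_{0,n}$ in the associated norm. In their one-step form, our conditions ask for a stationary bound
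\[
M_n(x,dy)\le R_n(x,dy)+s_n(x)\nu_n(dy),\qquad R_nV\le\alpha_nV,\qquad \E\log\alpha_0<\Lambda_V,
\]
such that $M_{0,n+1}(x,dy)$ dominates some positive multiple of $s_0(x)\nu_n(dy)$ for all large $n$. Nothing is assumed on the size of this multiple. Theorem~\ref{th:harris} states that these conditions, imposed on a product of fixed length, are \emph{equivalent} to \eqref{eq:intro} with an exponential rate in the $V$-norm.

Our second result needs no weight. Write $M_n=R_n+s_n\otimes\nu_n$, multiply the second term by $\e^u$, and let $F(u)$ be the resulting local growth rate. The function $F$ is convex and nondecreasing, and Theorem~\ref{th:class} gives the following trichotomy for the eigenelements which charge the small set:
\[
\begin{array}{ll}
F'(0+)=0: & \text{there are no eigenelements;}\\
F'(0-)=0<F'(0+): & \text{\eqref{eq:intro} holds, but no weight gives a spectral gap;}\\
F'(0-)>0: & \text{\eqref{eq:intro} holds exponentially fast for an explicit random weight.}
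\end{array}
\]

The main difficulty is that a Lyapunov exponent controls the norm of a block of length $m$ only up to a factor $\e^{o(m)}$, while the minorization constant of the block may be arbitrarily small. A block by block contraction estimate is therefore not available. We work with two copies of the evolution and with antisymmetric test functions, which are annihilated whenever both copies use the same rank-one kernel. Pairs of paths which have many opportunities to do so are compared with the exact total mass, so that nothing is lost. The other pairs are controlled by the drift, which is strong enough to absorb the factors $\e^{o(m)}$. Without a spectral gap, we build the eigenelements from a stationary Gibbs law for the set of regeneration times.

\medskip
{\bf Applications.}
For supercritical branching processes with a general type space in random environment, we obtain a necessary and sufficient condition for the non-degeneracy of the fundamental martingale. It is implied by an $L\log L$ condition. We also prove an almost sure law of large numbers for the types, with no moment condition beyond the first. We then treat the growth-fragmentation equation with a random division rate, which need not be monotone or bounded in the size variable. Finally we discuss quenched quasi-stationarity and pinning models.

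\medskip
{\bf Earlier and related work.}
The general results we know for non-conservative products in random environment rely on a condition which holds on the whole space: compactness and positivity \cite{Kif}, focusing \cite{MS}, or the generalized Doeblin condition of \cite{BCG}. The closest to Theorem~\ref{th:harris} is due to Ligonni\`ere \cite{Lig}, who assumes that a global minorization and a comparison of masses at all future times hold with positive probability. Conservative kernels in random environment go back to Cogburn \cite{Cog}. Lyapunov functions are used for time-varying non-conservative kernels in \cite{DHJ}, with constants which are uniform in time. Particular non-compact models are treated in \cite{BK,HP}. Multiplicative ergodic theorems for quasi-compact cocycles \cite{GTQ} give a leading space of finite dimension, but do not decide whether this dimension is one.

Several of our tools have known ancestors. The use of two copies comes from filtering \cite{KV,DFMP}, where it is combined with two-sided bounds on the kernel. Domination conditions are classical in the study of quasi-compactness \cite{Hen07}. The passage from the second exterior power to eigenelements follows Raghunathan \cite{Rag}. In a constant environment, Theorem~\ref{th:class} reduces to known characterizations of $R$-positivity and of strong positive recurrence \cite{VJ,Num,GS,CS}. The Gibbs argument is inspired by the work of Biskup and den Hollander \cite{BdH} and of Giacomin and Toninelli \cite{GT1} on the localized phase of particular polymer models, and by the local modification argument of \cite{BuK}. References on branching processes are given in Section~\ref{sec:KS}.

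\medskip
{\bf Outline.}
Section~\ref{sec:main} contains the two main theorems. The intermediate estimates are stated in Section~\ref{sec:est}, and everything is proved in Section~\ref{sec:proofs}. The applications are in Section~\ref{sec:appli}.

\section{Definitions and main results}\label{sec:main}

Let $(\Omega,\mathcal F,\PP)$ be a complete probability space with an invertible, measure preserving and ergodic transformation $\vartheta$. Let $\X$ be a standard Borel space. Random functions, measures and kernels on $\X$ are jointly measurable in all their variables. Kernels are nonnegative unless they are written as differences. Kernels and random measures are countable sums of finite ones, and $0\cdot\infty=0$.

For a random object $Y$ we write $Y_n=Y\circ\vartheta^n$. For a random kernel or scalar we write $Y_{k,n}=Y_k\cdots Y_{n-1}$, the empty product being the identity. We set $(s\otimes\nu)(x,dy)=s(x)\nu(dy)$ and call such a kernel \emph{rank-one}. The notation $N\lesssim N'$ means that $N\le cN'$ for a finite $c$, which may depend on $\omega$ and on the time indices.

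Fix a random kernel $M$. \emph{Eigenelements} of $M$ are a random number $\lambda\in(0,\infty)$, a random function $h:\X\to[0,\infty]$ and a random positive measure $\gamma$ such that, almost surely,
\begin{equation}\label{eq:eigen}
Mh_1=\lambda h,\qquad \gamma M=\lambda\gamma_1,\qquad\gamma(h)=1 .
\end{equation}

A \emph{weight} is a random function $V:\X\to(0,\infty]$. The spaces $\B(V)$ of functions and $\M(V)$ of signed measures are defined by the norms $\|f\|_{\B(V)}=\sup|f|/V$ and $\|\mu\|_{\M(V)}=|\mu|(V)$. Their positive cones are $\B_+(V)$ and $\M_+(V)$. A kernel $N$ going from time $k$ to time $n$ has norm
\[
\|N\|=\sup\big\{\|\delta_xN\|_{\M(V_n)}/V_k(x):\ V_k(x)<\infty\big\}.
\]
The weight is \emph{admissible} if $\E\log^+\|M\|<\infty$ and
\[
\Lambda_V=\lim_{n\to\infty}\tfrac1n\log\|M_{0,n}\|>-\infty .
\]
By Kingman's theorem, this limit is then deterministic and holds almost surely and in $L^1$. In that case $M$ sends no mass from $\{V<\infty\}$ to $\{V_1=\infty\}$, and all statements which involve $V$ refer to the restriction of $M$ to $\{V<\infty\}$. Infinite values are only needed in Theorem~\ref{th:class}.

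We say that $M$ is \emph{$V$-uniformly ergodic} if it has eigenelements with $h\in\B_+(V)$ and $\gamma(V)=1$, and if there are a constant $\sigma>0$ and a finite random variable $C$ such that, almost surely, for all $n\ge0$ and $\mu\in\M(V)$,
\begin{equation}\label{eq:conv}
\big\|\lambda_{0,n}^{-1}\,\mu M_{0,n}-\mu(h)\gamma_n\big\|_{\M(V_n)}\le C\e^{-\sigma n}\|\mu\|_{\M(V)} .
\end{equation}

\subsection{A criterion for exponential convergence}

\begin{hypoA}
There exist an integer $\tau\ge1$ and a random kernel $R$, function $s\in\B_+(V)$, measure $\nu\in\M_+(V_\tau)$ and number $\alpha\ge0$ with $\E\log^+\alpha<\infty$, such that almost surely
\begin{enumerate}[label=(A\arabic*),parsep=1mm]
\item\label{A1} $M_{0,\tau}\le R+s\otimes\nu$ and $RV_\tau\le\alpha V$, where $\E\log\alpha<\tau\Lambda_V$;
\item\label{A2} $s\otimes\nu_{n\tau}\lesssim M_{0,(n+1)\tau}$ for all $n$ larger than a finite random integer.
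\end{enumerate}
\end{hypoA}

Typically $s$ is the indicator function of a set $K$. Outside $K$, \ref{A1} is a drift condition, which only has to be contracting on logarithmic average. On $K$, it says that what exceeds the drift bound is dominated by a fixed measure. Condition \ref{A2} says that $K$ is a small set for this measure.

\begin{theo}\label{th:harris}
Let $V$ be an admissible weight.

i) Under Assumption {\bf A}, $M$ is $V$-uniformly ergodic and $\E\log\lambda=\Lambda_V$. The eigenelements are the only ones with $h\in\B_+(V)$, $\gamma(V)=1$ and $\E\log\lambda=\Lambda_V$. One can choose $C\ge\|h\|_{\B(V)}$ such that $\frac1n\log C_n\to0$ almost surely.

ii) Conversely, if $M$ is $V$-uniformly ergodic, then Assumption {\bf A} holds.
\end{theo}

By {\it ii)}, any hypothesis which implies \eqref{eq:conv} implies Assumption {\bf A}. This applies in particular to the conditions of \cite{BCGM} when $\Omega$ is a single point.

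\subsection{Classification without a prescribed weight}

\begin{hypoB}
We have $M=R+s\otimes\nu$ for a random kernel $R$, function $s:\X\to[0,\infty)$ and positive measure $\nu$, such that
\begin{enumerate}[label=(B\arabic*),parsep=1mm]
\item\label{B1} $\E\log^-\nu(s_1)<\infty$ and $\sup_{n\ge1}\frac1n\E\log^+(\nu M_{1,n}s_n)<\infty$;
\item\label{B2} almost surely, $\sum_{n\ge0}M_{0,n}s_n>0$ on $\X$.
\end{enumerate}
\end{hypoB}

Thus there is an accessible, strongly aperiodic small set, and the mass which returns to it grows at most exponentially. For $u\in\mathbb R$ and $i<j$, put
\[
M^u=R+\e^u\,s\otimes\nu,\qquad w(i,j)=\nu_iR_{i+1,j}s_j,
\]
and
\begin{equation}\label{eq:U}
U^u(i,j)=\e^u\,\nu_iM^u_{i+1,j}s_j=\sum_{r\ge1}\ \sum_{i=t_0<\dots<t_r=j}\e^{ur}\prod_{l=1}^rw(t_{l-1},t_l).
\end{equation}
We write $U=U^0$. The array $U^u$ is supermultiplicative, and $|\log U^u(0,n)-\log U(0,n)|\le|u|n$. By \ref{B1} and Kingman's theorem, the limit
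\[
F(u)=\lim_{n\to\infty}\tfrac1n\log U^u(0,n)
\]
exists almost surely and in $L^1$. It is deterministic, finite, convex and nondecreasing. We call eigenelements \emph{proper} if $\gamma(s)>0$ and $\nu(h_1)>0$ almost surely. This discards those which belong to a part of the space that does not communicate with the small set.

\begin{theo}\label{th:class}
Suppose that Assumption {\bf B} holds.

i) $M$ has proper eigenelements if and only if $F'(0+)>0$. They can then be chosen so that
\[
\E\log\lambda=F(0),\qquad\E\big[\gamma(s)\nu(h_1)/\lambda\big]=F'(0+),
\]
and so that, almost surely, for every positive measure $\mu$ with $\mu(h)<\infty$,
\begin{equation}\label{eq:slow}
\big\|\lambda_{0,n}^{-1}\,\mu M_{0,n}-\mu(h)\gamma_n\big\|_{\M(h_n)}\longrightarrow0 .
\end{equation}

ii) There is an admissible weight $V$ for which $M$ is $V$-uniformly ergodic with proper eigenelements if and only if $F'(0-)>0$.
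\end{theo}

Every $M^u$ satisfies Assumption {\bf B}, so the theorem describes the whole family. Let $u_c=\inf\{u:F'(u+)>0\}$. Since $F(u)\ge u+\E\log\nu(s_1)$, we have $u_c<\infty$. There is a spectral gap exactly for $u>u_c$, and there are no proper eigenelements for $u<u_c$. If $u_c$ is finite, they exist at $u_c$ if and only if $F$ has a corner there.

\subsection{Sufficient conditions: drift and irreducibility}

Checking \ref{A1} only requires a lower bound on $\Lambda_V$, which a subsolution provides. On a discrete space, drift and irreducibility suffice.

\begin{prop}\label{prop:suff}
Let $V$ be a finite weight with $\E\log^+\|M\|<\infty$.

i) If $\psi\in\B_+(V)$ is almost surely nonzero and $M\psi_1\ge\beta\psi$ with $\log\beta$ integrable, then $\Lambda_V\ge\E\log\beta$.

ii) Let $\X$ be countably infinite. Assume that for all $x,y$, almost surely, $M_{0,n}(x,y)>0$ for all large $n$. If $\E\log\big(\limsup_{x\to\infty}MV_1(x)/V(x)\big)<\Lambda_V$, then Assumption {\bf A} holds.
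\end{prop}

\section{Key estimates}\label{sec:est}

\subsection{Contraction of the second exterior power}\label{sec:ext}

Replace $M(x,dy)$ by $\e^{-\Lambda_V}M(x,dy)V_1(y)/V(x)$ where $V(x)<\infty$, and by zero elsewhere. This preserves both Assumption {\bf A} and uniform ergodicity. In this subsection and in the proof of Theorem~\ref{th:harris}, we may therefore assume that
\begin{equation}\label{eq:normal}
V=\1,\qquad\Lambda_V=0 .
\end{equation}
Norms without a subscript are then supremum and total variation norms. For two kernels, $N\otimes N'$ is the product kernel on $\X^2$. For a bounded kernel $N$, set
\[
D(N)=\sup\big\{\|(N\otimes N)\Phi\|:\ \|\Phi\|\le1,\ \Phi(x,y)=-\Phi(y,x)\big\}.
\]
Equivalently, $D(N)=\frac12\sup_{x,y}\|\delta_xN\otimes\delta_yN-\delta_yN\otimes\delta_xN\|$. We have $D(N)\le\|N\|^2$. Since $N\otimes N$ preserves antisymmetry, $D$ is submultiplicative. Taking $\Phi(x,y)=f(x)g(y)-g(x)f(y)$ gives
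\begin{equation}\label{eq:det}
|\mu Nf\cdot\mu'Ng-\mu Ng\cdot\mu'Nf|\le2D(N)\|\mu\|\,\|\mu'\|\,\|f\|\,\|g\| .
\end{equation}
The basic estimate is deterministic.

\begin{lem}\label{lem:det}
Let $\varepsilon,\eta\in(0,1)$. For $1\le j\le n$, let $N^j=G^j+E^j$ be a sum of two bounded kernels, and assume that $\varepsilon G^j\le S^j\le N^j$ for a rank-one kernel $S^j$. Let $b$ be the number of indices $j$ such that $\|E^j\|>\eta$. Then
\[
D(N^1\cdots N^n)\le(1-\varepsilon^2)^{n/2}\|N^1\cdots N^n\|^2+4^n\eta^{n/2-b}\prod_{j=1}^n\max(1,\|N^j\|)^2 .
\]
\end{lem}

The constant $\varepsilon$ appears only in front of the norm of the full product. This is why its size does not matter. By Kingman's theorem, $\frac1n\log D(M_{0,n})$ and $\frac1n\log D(M_{-n,0})$ converge almost surely to the same constant $\Lambda^{(2)}\in[-\infty,0]$.

\begin{prop}\label{prop:gap}
Under Assumption {\bf A}, $\Lambda^{(2)}<0$.
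\end{prop}

\begin{prop}\label{prop:eigen}
If $\Lambda^{(2)}<0$, the conclusions of Theorem~\ref{th:harris}~{\it i)} hold for every $\sigma\in(0,-\Lambda^{(2)})$.
\end{prop}

\subsection{Gibbs laws for the regeneration times}\label{sec:gibbs}

We now work under Assumption {\bf B}, without the normalization \eqref{eq:normal}. Let $Q^u_{i,j}$ be the probability on the sets $\{i=t_0<\dots<t_r=j\}$ which is proportional to the terms of \eqref{eq:U}. Intervals are intervals of integers. By \ref{B1}, $w(k,k+1)>0$, so $Q^0_{i,j}$ charges the full interval $[i,j]$.

A \emph{Gibbs law} is a random probability $Q$ on the subsets $T$ of $\Z$ such that, almost surely:
\begin{itemize}
\item $Q\circ\vartheta$ is the law of $T-1$ under $Q$;
\item for $i<j$, given that $i,j\in T$ and given $T\setminus[i,j]$, the set $T\cap[i,j]$ has law $Q^0_{i,j}$.
\end{itemize}
We put $q=Q(0\in T)$, so that $q_i=Q(i\in T)$, and we call $\E q$ the \emph{density} of $Q$.

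\begin{lem}\label{lem:exist}
Every Gibbs law has density at most $F'(0+)$. If $F'(0+)>0$, there is a Gibbs law with density $F'(0+)$ under which $T$ is almost surely nonempty.
\end{lem}

\begin{lem}\label{lem:markov}
Let $Q$ be a Gibbs law under which $T$ is almost surely nonempty. Then, almost surely:

i) $q>0$, and the intersection of two independent samples of $Q$ is unbounded in both directions;

ii) given $i\in T$, the sets $T\cap(-\infty,i]$ and $T\cap[i,\infty)$ are independent;

iii) there is a random $\lambda\in(0,\infty)$ such that, given $i\in T$, the next point of $T$ is $j$ with probability $p(i,j)=w(i,j)/\lambda_{i,j}$.
\end{lem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Since $\mathcal F$ is complete and $\X$ is standard Borel, suprema over $\X$ of random functions are measurable, and near-maximizers can be selected measurably. Densities of one finite kernel with respect to another have jointly measurable versions, so minima and positive parts of kernels are kernels. We use these facts without further mention. We also use that $Y_n/n\to0$ in probability for every finite random variable $Y$, together with the following standard complement.

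\begin{lem}\label{lem:temp}
If $Y$ is finite and the positive or the negative part of $Y_1-Y$ is integrable, then $Y_n/n\to0$ almost surely.
\end{lem}

\begin{proof}
By Birkhoff's theorem, $(Y_n-Y)/n$ converges almost surely in $[-\infty,\infty]$. Its limit in probability is $0$.
\end{proof}

\subsection{Contraction and eigenelements: proofs of Section~\ref{sec:ext}}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
The kernel $S^j\otimes S^j$ annihilates antisymmetric functions. On such functions, $N^j\otimes N^j$ therefore acts as the nonnegative kernel $N^j\otimes N^j-S^j\otimes S^j$. This kernel is at most $(1-\varepsilon^2)\,G^j\otimes G^j+B^j$, where
\[
B^j=N^j\otimes N^j-G^j\otimes G^j\le E^j\otimes N^j+N^j\otimes E^j .
\]
For $J\subset\{1,\dots,n\}$, let $\Pi_J$ be the ordered product whose $j$th factor is $B^j$ if $j\in J$ and $G^j\otimes G^j$ otherwise. Then
\[
D(N^1\cdots N^n)\le\Big\|\sum_J(1-\varepsilon^2)^{n-|J|}\,\Pi_J\Big\| .
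\]
Since $\sum_J\Pi_J=(N^1\cdots N^n)\otimes(N^1\cdots N^n)$, the sets with $|J|\le n/2$ contribute at most the first term of the statement. Every factor of $\Pi_J$ has norm at most $\max(1,\|N^j\|)^2$, and this bound can be multiplied by $2\eta$ when $j\in J$ and $\|E^j\|\le\eta$. If $|J|>n/2$, there are at least $n/2-b$ such indices. Summing over at most $2^n$ sets gives the second term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
\emph{Reductions.} Replacing $\alpha$ by its maximum with a small positive constant, we may assume that $\log\alpha$ is integrable. On the event where the threshold in \ref{A2} is at least $n_0$, replace $(R,s,\alpha)$ by $(M_{0,\tau},0,\max(1,\|M_{0,\tau}\|))$. For $n_0$ large we still have $\E\log\alpha<0$, by dominated convergence, and \ref{A2} now holds for all $n\ge n_0$. Replacing $R$ by $R\wedge M_{0,\tau}$, we may also assume that $0\le M_{0,\tau}-R\le s\otimes\nu$.

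The map $\vartheta^\tau$ need not be ergodic. However, there are $\delta>0$ and a $\vartheta^\tau$-invariant event of positive probability on which the Birkhoff averages of $\log\alpha$ along $\vartheta^\tau$ have a limit at most $-2\delta$. Let $\PP'$ be $\PP$ conditioned on this event. It is $\vartheta^\tau$-invariant and bounded by a multiple of $\PP$. For the rest of the proof, time is measured in units of $\tau$.

\emph{Decomposition of a long block.} For $m\ge n_0$, put
\[
N=M_{0,3m},\qquad G=(M_{0,m}-R_{0,m})\,M_{m,2m}\,(M_{2m,3m}-R_{2m,3m}),\qquad E=N-G .
\]
Then $0\le E\le R_{0,m}M_{m,3m}+M_{0,2m}R_{2m,3m}$. By stationarity and \eqref{eq:normal}, we can fix $m$ so large that
\begin{equation}\label{eq:m}
\PP'\big(\|E\|>\e^{-\delta m}\big)\le\tfrac18,\qquad \log4+2\,\E'\log^+\|N\|<\tfrac{\delta m}4 .
\end{equation}
Let $i$ range over $[0,m)$ and $j$ over $[2m,3m)$. Decomposing according to the first and the last factor $M-R$, we get
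\[
G=\sum_{i,j}R_{0,i}(M_i-R_i)M_{i+1,j}(M_j-R_j)R_{j+1,3m}.
\]
Since $M-R\le s\otimes\nu$ and the numbers $\nu_iM_{i+1,j}s_j$ are finite,
\[
G\lesssim S:=\Big(\sum_iR_{0,i}s_i\Big)\otimes\Big(\sum_j\nu_jR_{j+1,3m}\Big).
\]
On the other hand $j-i\ge n_0$, so \ref{A2} gives
\[
R_{0,i}(s_i\otimes\nu_j)R_{j+1,3m}\lesssim R_{0,i}M_{i,j+1}R_{j+1,3m}\le N .
\]
Hence $G\lesssim S\lesssim N$ almost surely. Multiply $S$ by a positive random number so that $S\le N$. There is a deterministic $\varepsilon\in(0,1)$ such that $\varepsilon G\le S$ outside an event of $\PP'$-probability at most $1/8$. On that event we redefine $G=S=0$ and $E=N$. Now $\varepsilon G\le S\le N$ always holds, and $\PP'(\|E\|>\e^{-\delta m})\le1/4$.

\emph{Conclusion.} Apply Lemma~\ref{lem:det} to $n$ consecutive blocks, with $\eta=\e^{-\delta m}$. The first term decays exponentially in $n$, because $\|M_{0,3mn}\|=\e^{o(n)}$. The logarithm of the second term is a Birkhoff sum of
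\[
\log4-\tfrac{\delta m}2+\delta m\,\1_{\{\|E\|>\e^{-\delta m}\}}+2\log^+\|N\|,
\]
which has negative mean under $\PP'$ by \eqref{eq:m}. So with positive probability the second term also decays exponentially. Since $\Lambda^{(2)}$ is deterministic, it is negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Almost surely, $\|M_{0,n}\|$ and $\|M_{-n,0}\|$ equal $\e^{o(n)}$, and $\|M_{\pm n}\|\le\e^{o(n)}$. Each bound $O(\e^{-\sigma n})$ below holds almost surely, with a random constant, for every $\sigma\in(0,-\Lambda^{(2)})$. It can therefore absorb factors $\e^{o(n)}$.

\emph{The left eigenelement.} Choose a point $x^{(n)}$ with $M_{-n,0}\1(x^{(n)})\ge\frac12\|M_{-n,0}\|$, and let $\gamma^{(n)}$ be the probability proportional to $\delta_{x^{(n)}}M_{-n,0}$. By \eqref{eq:det} with $\mu'=\delta_{x^{(n)}}$ and $g=\1$,
\[
\big\|\mu M_{-n,0}-(\mu M_{-n,0}\1)\,\gamma^{(n)}\big\|\le4\|\mu\|\,D(M_{-n,0})/\|M_{-n,0}\| .
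\]
Taking $\mu=\delta_{x^{(n+1)}}M_{-n-1}$ gives $\|\gamma^{(n+1)}-\gamma^{(n)}\|=O(\e^{-\sigma n})$. So $\gamma^{(n)}$ converges to a probability $\gamma$, and
\begin{equation}\label{eq:back}
\big\|M_{-n,0}-(M_{-n,0}\1)\otimes\gamma\big\|=O(\e^{-\sigma n}).
\end{equation}
Multiplying by $M$ on the right and comparing with \eqref{eq:back} at $\vartheta\omega$, we obtain
\[
\sup_x\big\|M_{-n,1}\1(x)\,\gamma_1-M_{-n,0}\1(x)\,\gamma M\big\|=O(\e^{-\sigma n}).
\]
At a near-maximizer of $M_{-n,1}\1$, this shows that $\gamma_1$ is a limit of multiples of $\gamma M$. Hence $\gamma M=\lambda\gamma_1$ with $0<\lambda\le\|M\|$.

\emph{The right eigenelement.} Let $h^{(n)}=M_{0,n}\1/\|M_{0,n}\|$, which has supremum $1$. By \eqref{eq:det} with $f=M_n\1$ and $g=\1$,
\[
\sup_{x,y}\big|h^{(n+1)}(x)h^{(n)}(y)-h^{(n)}(x)h^{(n+1)}(y)\big|=O(\e^{-\sigma n}).
\]
Taking the supremum over $y$ in each of the two products gives $\|h^{(n+1)}-h^{(n)}\|=O(\e^{-\sigma n})$. Let $h^{(\infty)}$ be the limit. Applying \eqref{eq:back} to $M_{0,n}\1$ yields
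\[
\|M_{-n,n}\|\le\e^{o(n)}\gamma(h^{(\infty)})+O(\e^{-\sigma n}).
\]
By stationarity, $\frac1n\log\|M_{-n,n}\|\to0$ in probability. Hence $\gamma(h^{(\infty)})>0$ almost surely, and we set $h=h^{(\infty)}/\gamma(h^{(\infty)})$.

We have $\lambda_{0,n}=\gamma M_{0,n}\1=\|M_{0,n}\|\gamma(h^{(n)})=\e^{o(n)}$. As $\log^+\lambda$ is integrable, Birkhoff's theorem gives $\E\log\lambda=0$. Moreover
\begin{equation}\label{eq:mass}
\big\|\lambda_{0,n}^{-1}M_{0,n}\1-h\big\|=O(\e^{-\sigma n}),
\end{equation}
which implies $Mh_1=\lambda h$. Now \eqref{eq:det} with $\mu'=\gamma$ and $g=\1$ gives
\[
\big\|\mu M_{0,n}-(\mu M_{0,n}\1)\gamma_n\big\|\le2\|\mu\|\,D(M_{0,n})/\lambda_{0,n}.
\]
Together with \eqref{eq:mass}, this proves \eqref{eq:conv}.

\emph{The constant $C$.} Take
\[
C=\max\Big(1+\|h\|,\ \sup_{n\ge1}\e^{\sigma n}\big\|\lambda_{0,n}^{-1}M_{0,n}-h\otimes\gamma_n\big\|\Big).
\]
Factoring out $\lambda^{-1}M$ on the left gives $C\le\e^\sigma\lambda^{-1}\|M\|\,C_1$. So Lemma~\ref{lem:temp} applies to $\log C$.

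\emph{Uniqueness.} Let $(\lambda',h',\gamma')$ be another triplet as in the theorem. Since $\gamma'M_{0,n}\1=\lambda'_{0,n}=\e^{o(n)}$, \eqref{eq:conv} forces $\gamma'(h)>0$, and then $\|\gamma'_n-\gamma_n\|\to0$. By stationarity $\gamma'=\gamma$, and so $\lambda'=\lambda$. Finally $h'=\lambda_{0,n}^{-1}M_{0,n}h'_n$ and $\gamma_n(h_n')=1$. Thus $\|h'-h\|\le C\e^{-\sigma n}\|h'_n\|$, which tends to $0$ in probability.
\end{proof}

\subsection{Gibbs laws: proofs of Section~\ref{sec:gibbs}}

For a Gibbs law, $T$ is stationary under $\PP(d\omega)Q(dT)$. So is the intersection of two samples which are independent given $\omega$. By Poincar\'e recurrence, a stationary subset of $\Z$ is almost surely either empty or unbounded in both directions.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $Q$ be a Gibbs law and $0<\rho<\E q$. By Birkhoff's theorem, with positive probability $T$ contains $0$ and has asymptotic frequency larger than $\rho$. In that case the events
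\[
\mathcal E^{(n)}=\big\{0,n\in T,\ |T\cap[0,n)|\ge\rho n\big\}
\]
occur infinitely often. By the Borel--Cantelli lemma, $\sum_nQ(\mathcal E^{(n)})=\infty$ with positive probability, and then $\limsup\frac1n\log Q(\mathcal E^{(n)})=0$. For $u>0$, the Gibbs property gives
\[
U^u(0,n)/U(0,n)\ge\e^{u\rho n}Q^0_{0,n}(\mathcal E^{(n)})\ge\e^{u\rho n}Q(\mathcal E^{(n)}).
\]
Hence $F(u)-F(0)\ge u\rho$, which proves the first claim.

Assume now that $F'(0+)>0$. By convexity of $u\mapsto\log U^u(0,n)$, for $u>0$ the mean of $|T\cap[0,n)|$ under $Q^u_{0,n}$ is at least $u^{-1}\log(U^u(0,n)/U(0,n))$. Take $u=1/k$. By convergence in $L^1$, we can choose $n=n(k)\ge k$ such that
\[
Q^{(k)}=\frac1n\sum_{j=0}^{n-1}Q^{1/k}_{-j,n-j}\qquad\text{satisfies}\qquad\E\,Q^{(k)}(0\in T)\ge F'(0+)-\tfrac1k .
\]
Along a subsequence, $Q^{(k)}(\mathcal E)$ converges weakly in $L^2(\PP)$ for each of the countably many cylinder events $\mathcal E$. The limits are almost surely nonnegative and finitely additive. By compactness of $\{0,1\}^\Z$, they define a random probability $Q$.

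The first property of a Gibbs law holds for $Q^{(k)}$ up to an error $1/k$, so it holds for $Q$. Let $\{i,j\}\subset A\subset[i,j]$, and let $\mathcal E$ be a cylinder event which depends on $T\setminus[i,j]$. Then
\[
Q^{(k)}\big(T\cap[i,j]=A,\ \mathcal E\big)=Q^{1/k}_{i,j}(\{A\})\;Q^{(k)}\big(i,j\in T,\ \mathcal E\big).
\]
The first factor on the right converges boundedly to $Q^0_{i,j}(\{A\})$, so the identity passes to the weak limit. Thus $Q$ is a Gibbs law with density at least $F'(0+)$. The variable $Q(T\ne\emptyset)$ is $\vartheta$-invariant, hence a positive constant. Conditioning on $T\neq\emptyset$ gives a Gibbs law and does not decrease the density, which equals $F'(0+)$ by the first claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
{\it i)} The set $T$ is unbounded in both directions. By the Gibbs property, the image of $Q(\,\cdot\,;\,i,j\in T)$ under $T\mapsto T\cup[i,j]$ is absolutely continuous with respect to $Q$. In particular, $T$ contains any given finite interval with positive probability, and $q>0$.

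Suppose that two independent samples $T,T'$ are disjoint with positive probability. Then for some $i<0<j$ and $i'<0<j'$, this happens with positive probability together with $i,j\in T$ and $i',j'\in T'$. Filling the two intervals shows that $T\cap T'$ is finite and nonempty with positive probability. This contradicts stationarity. So $T\cap T'$ is nonempty, hence unbounded in both directions.

{\it ii)} We may take $i=0$. Let $\mathcal E^-$ depend on $T\cap(-\infty,0]$, and let $\mathcal E^+$ depend on $T\cap[0,m]$, with $m\ge1$. On the event $0\in T\cap T'$, let $t$ be the first point of $T\cap T'$ in $[m,\infty)$, and exchange $T\cap[0,t]$ with $T'\cap[0,t]$. This does not change $t$. By the Gibbs property on $[0,j]$, it preserves $Q\otimes Q$ on each event $\{t=j\}$. Therefore
\[
Q(\mathcal E^-,\,0\in T,\,\mathcal E^+)\,Q(0\in T)=Q(\mathcal E^-,\,0\in T)\,Q(0\in T,\,\mathcal E^+).
\]

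{\it iii)} Let $p(i,j)$ be the conditional probability in question. We have seen that $p(0,1)>0$, and we set $\lambda=w(0,1)/p(0,1)$. Compare the two configurations $\{i,j\}$ and $[i,j]$ of $T\cap[i,j]$. By {\it ii)} and the Gibbs property,
\[
\frac{p(i,j)}{\prod_{k=i}^{j-1}p(k,k+1)}=\frac{w(i,j)}{\prod_{k=i}^{j-1}w(k,k+1)},
\]
which is the claim.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{th:harris}]
Part {\it i)} follows from Propositions~\ref{prop:gap} and~\ref{prop:eigen}. For {\it ii)}, assume \eqref{eq:normal} and \eqref{eq:conv}, so that $\gamma$ is a probability. Write $\widehat M_{k,n}=M_{k,n}/\lambda_{k,n}$. Choose $L\ge1$ such that $\max(C,\|h\|)\le L$ with probability at least $5/6$. For a large integer $m$, set $\tau=2m$ and $\eta=L\e^{-\sigma m}$. Call $\omega$ \emph{good} if this bound holds at the times $0$, $m$ and $\tau$. This has probability at least $1/2$.

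Let $\omega$ be good. By \eqref{eq:conv}, there are functions $0\le a(x,y)\le h(x)$ and $0\le b(y,z)\le h_m(y)$ such that
\[
\widehat M_{0,m}(x,dy)\ge(h(x)-a(x,y))\,\gamma_m(dy),\qquad\widehat M_{m,\tau}(y,dz)\ge(h_m(y)-b(y,z))\,\gamma_\tau(dz),
\]
with $\gamma_m(a(x,\cdot))\le\eta$ and $\gamma_\tau(b(y,\cdot))\le\eta$. Put $\bar b(z)=\gamma_m(b(\cdot,z))$. Composing the two bounds and using $\gamma_m(h_m)=1$, we get
\[
\widehat M_{0,\tau}(x,dz)\ge\big(h(x)-L\eta-h(x)\bar b(z)\big)\,\gamma_\tau(dz).
\]
Let $K=\{h\ge4L\eta\}$ and $K'=\{\bar b\le1/4\}$. By Markov's inequality, $\gamma_\tau(\X\setminus K')\le4\eta$. Define
\[
s=h\1_K,\qquad\nu=\lambda_{0,\tau}\,\gamma_\tau(\,\cdot\cap K'),\qquad R=(M_{0,\tau}-s\otimes\nu)_+ .
\]
Then $M_{0,\tau}\ge\frac12s\otimes\nu$. Comparing $M_{0,\tau}$ and $s\otimes\nu$ with $\lambda_{0,\tau}h\otimes\gamma_\tau$ gives
\[
\|R\|\le(\eta+8L\eta)\lambda_{0,\tau}\le\alpha:=9L\eta\,\|M_{0,\tau}\| .
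\]
If $\omega$ is not good, set $s=0$, $\nu=0$, $R=M_{0,\tau}$ and $\alpha=\|M_{0,\tau}\|$. For large $m$ we have $9L\eta<1$ and
\[
\E\log\alpha\le\E\log\|M_{0,\tau}\|+\tfrac12\log(9L\eta)=-\tfrac{\sigma m}2+o(m)<0 .
\]
This is \ref{A1}. For $n\ge1$, we have $M_{0,(n+1)\tau}\ge\frac14(\nu M_{\tau,n\tau}s_{n\tau})\,s\otimes\nu_{n\tau}$. The kernel $s\otimes\nu_{n\tau}$ vanishes unless $\omega$ and $\vartheta^{n\tau}\omega$ are both good. In that case \eqref{eq:eigen} gives
\[
\lambda_{0,n\tau}^{-1}\,\nu M_{\tau,n\tau}s_{n\tau}\ge\gamma_{n\tau}(s_{n\tau})-\gamma_\tau(h_\tau\1_{\X\setminus K'})\ge1-8L\eta>0 .
\]
This proves \ref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class} i)]
Suppose that proper eigenelements exist. For $A\subset[k,n)$, put
\[
Q\big(T\cap[k,n)=A\big)=\lambda_{k,n}^{-1}\,\gamma_kN^k\cdots N^{n-1}h_n,
\]
where $N^j=s_j\otimes\nu_j$ if $j\in A$ and $N^j=R_j$ otherwise. By \eqref{eq:eigen}, these are consistent probability distributions. If $i,j\in A$, the right-hand side depends on $A\cap[i,j]$ only through the corresponding product of weights $w$. So $Q$ is a Gibbs law. Its density is $\E[\gamma(s)\nu(h_1)/\lambda]>0$, and Lemma~\ref{lem:exist} gives $F'(0+)>0$.

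Conversely, assume $F'(0+)>0$. Take $Q$ from Lemma~\ref{lem:exist}, and $\lambda$, $p$ from Lemma~\ref{lem:markov}. Since $T$ is unbounded in both directions,
\begin{equation}\label{eq:three}
\sum_{j>0}p(0,j)=1,\qquad\sum_{i<0}q_i\,p(i,0)=q,\qquad\sum_{i<0\le j}q_i\,p(i,j)=1 .
\end{equation}
Define
\[
h=\sum_{j\ge0}\lambda_{0,j}^{-1}R_{0,j}s_j,\qquad\gamma=\sum_{i<0}q_i\,\lambda_{i,0}^{-1}\,\nu_iR_{i+1,0}.
\]
The identities \eqref{eq:three} read $\nu(h_1)=\lambda$, $\gamma(s)=q$ and $\gamma(h)=1$. It follows that
\[
Mh_1=Rh_1+\lambda s=\lambda h,\qquad\gamma M=\gamma R+q\nu=\lambda\gamma_1 .
\]
These are proper eigenelements, and $\E[\gamma(s)\nu(h_1)/\lambda]=\E q=F'(0+)$.

By Lemma~\ref{lem:markov}, $U(j,i)/\lambda_{j,i}=Q(i\in T\mid j\in T)$ for $j<i$. So $U(0,n)/\lambda_{0,n}$ is at most $1$ and is not summable. Since $\lambda\ge\nu(s_1)$, $\log^-\lambda$ is integrable, and Birkhoff's theorem gives $\E\log\lambda=F(0)$.

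It remains to prove \eqref{eq:slow}. For $i<n$, let $\pi^{i,n}=\lambda_{i,n}^{-1}\nu_iR_{i+1,n}$, so that $\pi^{i,n}(h_n)=\sum_{l\ge n}p(i,l)$. Decomposing at the last regeneration gives, for $j<n$,
\[
\lambda_{j,n}^{-1}\nu_jM_{j+1,n}=\sum_{j\le i<n}Q(i\in T\mid j\in T)\,\pi^{i,n},\qquad\gamma_n=\sum_{i<n}q_i\,\pi^{i,n}.
\]
The distance between these two measures in $\M(h_n)$ is thus at most the $\ell^1$ distance between the laws of $\max(T\cap(-\infty,n))$ under $Q(\,\cdot\mid j\in T)$ and under $Q$. By Lemma~\ref{lem:markov}, independent samples of these two laws have a first common point in $[j,\infty)$, after which they have the same conditional law. So this distance, which is at most $2$, tends to $0$ as $n\to\infty$. Finally, decomposing at the first regeneration,
\[
\frac{\mu M_{0,n}}{\lambda_{0,n}}=\frac{\mu R_{0,n}}{\lambda_{0,n}}+\sum_{0\le j<n}\frac{\mu R_{0,j}s_j}{\lambda_{0,j}}\cdot\frac{\nu_jM_{j+1,n}}{\lambda_{j,n}} .
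\]
The coefficients $\mu R_{0,j}s_j/\lambda_{0,j}$ form a series with sum $\mu(h)$. The norm of the first term in $\M(h_n)$ is the tail of this series. Dominated convergence gives \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class} ii)]
Assume $F'(0-)>0$. Choose $u<0$ and $b$ with $F(u)<b<F(0)$, and set
\[
V=\sum_{n\ge0}\e^{-bn}M^u_{0,n}s_n .
\]
Then $V\ge s$, and $V>0$ by \ref{B2}. Also $\nu(V_1)<\infty$, because $b>F(u)$. We have
\[
RV_1\le M^uV_1\le\e^bV,\qquad MV_1\le\e^{b-u}V,\qquad U(0,n)\le\nu(V_1)\|M_{1,n}\| .
\]
So $V$ is admissible, $\Lambda_V\ge F(0)>b$, and \ref{A1} holds with $\tau=1$. Condition \ref{A2} follows from $M_{0,n+1}\ge U(0,n)\,s\otimes\nu_n$. By Theorem~\ref{th:harris}, $M$ is $V$-uniformly ergodic.

We check that the eigenelements are proper. The inequalities $\lambda\gamma_1(s_1)\ge\gamma(s)\nu(s_1)$ and $\lambda_1\nu(h_1)\ge\nu(s_1)\nu_1(h_2)$ show, by ergodicity, that the events $\{\gamma(s)>0\}$ and $\{\nu(h_1)>0\}$ have probability $0$ or $1$. If one of them were null, we would have $\lambda_{0,n}=\gamma R_{0,n}h_n\le\e^{bn}\|h_n\|_{\B(V_n)}$. This contradicts $\Lambda_V>b$.

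Conversely, let $M$ be $V$-uniformly ergodic with proper eigenelements. From $s\,\nu(V_1)\le\|M\|V$, $\gamma(s)>0$ and $\nu\neq0$, we get $\nu(V_1)<\infty$ and $s\in\B_+(V)$. For $u\le0$, let $\Lambda_V(u)$ be the exponent of $M^u$. Then $F(u)\le\Lambda_V(u)\le\Lambda_V$. Whenever $M^u$ is $V$-uniformly ergodic, with eigenelements $(\lambda',h',\gamma')$, Theorem~\ref{th:harris} gives $\E\log\lambda'=\Lambda_V(u)$, and \eqref{eq:conv} gives
\[
\e^{-u}U^u(0,n)/\lambda'_{1,n}=\nu(h'_1)\gamma'_n(s_n)+O\big(\e^{-\sigma' n}\|s_n\|_{\B(V_n)}\big)
\]
for some $\sigma'>0$. If these eigenelements are proper, the logarithm of the main term is tight, and $F(u)=\Lambda_V(u)$. If they are not, the main term vanishes with probability bounded below, and $F(u)<\Lambda_V(u)$. In particular $F(0)=\Lambda_V$.

Suppose that $F'(0-)=0$. Then $F$ is constant on $(-\infty,0]$. For $u<0$, it follows that $F(u)=\Lambda_V(u)=\Lambda_V$. By Theorem~\ref{th:harris}~{\it ii)}, $M$ satisfies Assumption {\bf A}. Since $\e^uM\le M^u\le M$ and the exponents agree, $M^u$ satisfies it with the same data. So $M^u$ is $V$-uniformly ergodic, and its eigenelements are proper. They define a Gibbs law for $M^u$ of positive density, as in the proof of {\it i)}; that construction only uses \eqref{eq:eigen} on the set $\{V<\infty\}$, which carries $\gamma'$. Hence $F'(u+)>0$, a contradiction.
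\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Part {\it i)} follows from $\|M_{0,n}\|\,\|\psi_n\|_{\B(V_n)}\ge\beta_{0,n}\|\psi\|_{\B(V)}$.

For {\it ii)}, let $K$ be a deterministic finite set, and let $R$ be obtained from $M$ by deleting the entries in $K\times K$. As $K$ increases to $\X$, $RV_1(x)\to0$ for each $x$. Hence $\|R\|$ decreases to a limit which is at most $\limsup_xMV_1(x)/V(x)$. By monotone convergence, $\E\log\|R\|<\Lambda_V$ for some $K$. Take $\tau=1$, $s=\1_K\max_{K\times K}M$, and let $\nu$ be the counting measure on $K$. Then \ref{A1} and \ref{A2} hold.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Branching processes: the Kesten--Stigum theorem}\label{sec:KS}

Let $L(x,d\xi)$ be a random probability kernel from $\X$ to the finite point measures on $\X$, with mean kernel $M$. Given the environment, each individual of type $x$ in generation $n$ is independently replaced by a brood with law $L_n(x,\cdot)$. Let $Z_n$ be the point measure of the types in generation $n$. Let $\mathbf P_x$ be the law of the process given the environment, starting from $Z_0=\delta_x$. In this subsection $Z_n,W_n,X_n,\xi_n,H_n$ and $f_n$ denote ordinary sequences.

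We assume that Assumption {\bf A} holds for a finite admissible weight $V$, and that $\Lambda_V>0$. The nonnegative martingale $W_n=Z_n(h_n)/\lambda_{0,n}$ has an almost sure limit $W$.

The \emph{spine} is the following Markov chain in the given environment. From $X_n=x$ with $h_n(x)>0$, draw a brood $\xi_n$ with law
\[
\frac{\xi(h_{n+1})}{\lambda_nh_n(x)}\,L_n(x,d\xi),
\]
and then draw $X_{n+1}$ from $\xi_n$ with probability proportional to $h_{n+1}$. Put $H_n=\xi_n(h_{n+1})/\lambda_n$. If $X_0$ has law $h\gamma$, then $X_n$ has law $h_n\gamma_n$. So $(H_n)$ is stationary under the joint law $\widehat\PP$ of the environment and of this spine. Consider the condition
\begin{equation}\label{eq:KS}
\tfrac1n\log^+H_n\longrightarrow0\qquad\widehat\PP\text{-almost surely.}
\end{equation}
By the Borel--Cantelli lemma, it follows from the $L\log L$ condition
\[
\widehat\E\log^+H_0=\E\int_\X\mathbf E_x\big[W_1\log^+W_1\big]\,\gamma(dx)<\infty .
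\]

\begin{theo}\label{th:KS}
The following holds for almost every environment and every $x\in\X$.

i) If \eqref{eq:KS} holds, then $\mathbf E_xW=h(x)$. Otherwise $W=0$, $\mathbf P_x$-almost surely.

ii) For every sequence of measurable functions with $|f_n|\le h_n$,
\begin{equation}\label{eq:LLN}
\lambda_{0,n}^{-1}Z_n(f_n)-W\gamma_n(f_n)\longrightarrow0\qquad\mathbf P_x\text{-almost surely.}
\end{equation}
If $h>0$, then for random functions with $|f_n|\le V_n$ the same convergence holds in probability under $\PP(d\omega)\mathbf P_x$.
\end{theo}

With one type, the exact criterion is due to Tanny \cite{Tan88}; in a general stationary environment the $L\log L$ condition is not necessary. Finitely many types are treated in \cite{GLP}, and infinitely many types under the Doeblin condition in \cite{Lig2}. Strong laws in a constant environment are proved in \cite{AH,BBC}. Our proof of {\it i)} follows the spine method of \cite{LPP,BiK}, and the truncation is in the spirit of \cite{AH}. We use Tanny's zero--one law \cite{Tan74}: for a stationary ergodic sequence of nonnegative random variables $Y_n$, $\limsup Y_n/n$ is almost surely $0$ or almost surely $\infty$.

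\begin{proof}
We may assume $h(x)>0$. By Theorem~\ref{th:harris}, $C_n$ and $\|h_n\|_{\B(V_n)}$ are $\e^{o(n)}$, and $\lambda_{0,n}=\e^{\Lambda_Vn+o(n)}$. By \eqref{eq:conv}, from any starting time and point, the total variation distance between the law of $X_n$ and $h_n\gamma_n$ tends to $0$. So the probability of a tail event of the spine, given the environment, does not depend on the starting time and point. By martingale convergence it is $0$ or $1$. For a shift-invariant event of $(H_n)$, this probability is also $\vartheta$-invariant. Hence $(H_n)$ is ergodic, and $\ell=\limsup\frac1n\log^+H_n$ is the same constant for all starting points. By Tanny's law, $\ell\in\{0,\infty\}$.

We use the many-to-one formula, which follows by induction on $n$. It states that if each individual of generation $n$, of type $y$, receives the weight $h_n(y)/\lambda_{0,n}$, then the mean weighted distribution of the ancestral lines and their broods is $h(x)$ times the law of the spine started at $x$.

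\emph{The case $\ell=\infty$.} Every brood $\xi$ born to generation $k$ satisfies $\xi(h_{k+1})\le\lambda_{0,k+1}W_{k+1}$. So $\mathbf E_x[W_n;\,\sup_kW_k\le A]$ is at most $h(x)$ times the probability that $H_k\le A\lambda_{0,k}$ for all $k<n$. This tends to $0$. By Fatou's lemma, $W=0$ on $\{\sup_kW_k\le A\}$ for every $A$. Hence $W=0$, and \eqref{eq:LLN} is immediate.

\emph{The case $\ell=0$.} Fix $A>0$ and let $a(k)=A\e^{\Lambda_Vk/2}$. Delete, with all its descendants, every brood $\xi$ born to generation $k$ for which $\xi(h_{k+1})/\lambda_k>a(k)$. Let $Z_n^A$ be the remaining population, and $W_n^A=Z^A_n(h_n)/\lambda_{0,n}$. This is a supermartingale for the natural filtration $(\mathcal G_n)$, with a limit $W^A\le W$. By the many-to-one formula, $\mathbf E_xW^A_n\ge h(x)-\delta(A)$ for all $n$, where $\delta(A)\to0$ as $A\to\infty$.

Let $|f_n|\le h_n$ and $Y^{(n)}=Z_n^A(f_n)/\lambda_{0,n}$. For $k<n$, $\mathbf E_x[Y^{(n)}|\mathcal G_{k+1}]$ is a sum of contributions from the individuals of generation $k$, which are independent given $\mathcal G_k$. The contribution of a retained brood $\xi$ has modulus at most $\xi(h_{k+1})/\lambda_{0,k+1}\le a(k)/\lambda_{0,k}$, and deleted broods contribute nothing. For a parent of type $y$, the second moment is thus at most $a(k)h_k(y)/\lambda_{0,k}^2$. By orthogonality of martingale increments, for $m\le n$,
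\begin{equation}\label{eq:var}
\mathbf E_x\Big[\big(Y^{(n)}-\mathbf E_x[Y^{(n)}|\mathcal G_m]\big)^2\Big]\le h(x)\sum_{k\ge m}\frac{a(k)}{\lambda_{0,k}} .
\end{equation}
The right-hand side decays exponentially in $m$. With $f_n=h_n$ and $m=0$, we see that $(W_n^A)$ is bounded in $L^2$. So $\mathbf E_xW\ge\mathbf E_xW^A\ge h(x)-\delta(A)$, which proves {\it i)}.

Now take $m=\lfloor n/2\rfloor$. By \eqref{eq:var} and the Borel--Cantelli lemma, $Y^{(n)}-\mathbf E_x[Y^{(n)}|\mathcal G_m]\to0$ almost surely. The effect of the deletions after time $m$ is bounded by
\[
\Big|\mathbf E_x[Y^{(n)}|\mathcal G_m]-\frac{Z_m^A(M_{m,n}f_n)}{\lambda_{0,n}}\Big|\le W_m^A-\mathbf E_x[W_n^A|\mathcal G_m]\le W_m^A-\mathbf E_x[W^A|\mathcal G_m],
\]
which tends to $0$ almost surely. Finally, \eqref{eq:conv} at time $m$ gives
\[
\Big|\frac{Z_m^A(M_{m,n}f_n)}{\lambda_{0,n}}-W_m^A\gamma_n(f_n)\Big|\le C_m\e^{-\sigma(n-m)}\|h_n\|_{\B(V_n)}\frac{Z_m(V_m)}{\lambda_{0,m}} .
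\]
The last ratio has bounded mean by \eqref{eq:conv}, so the right-hand side is almost surely summable. Thus $Y^{(n)}-W^A\gamma_n(f_n)\to0$. The upper limit of the modulus in \eqref{eq:LLN} is therefore at most $2(W-W^A)$, whose mean is at most $2\delta(A)$. Letting $A\to\infty$ proves \eqref{eq:LLN}.

For the last claim, let $g=V\1_{\{V>Ah\}}$. The part $f_n\1_{\{V_n\le Ah_n\}}$ is covered by \eqref{eq:LLN}. The rest contributes a term whose modulus has $\mathbf P_x$-mean at most $2h(x)\gamma_n(g_n)+C\e^{-\sigma n}V(x)$. The variable $\gamma_n(g_n)$ has the law of $\gamma(g)$, which tends to $0$ as $A\to\infty$ when $h>0$.
\end{proof}

\subsection{The growth-fragmentation equation in random environment}

We consider the equation studied in \cite{BCGM}, with a random and time-dependent division rate:
\[
\partial_tu_t(x)+\partial_xu_t(x)+B(t,x)u_t(x)=\int_0^1B\Big(t,\frac xz\Big)u_t\Big(\frac xz\Big)\frac{\wp(dz)}z,\qquad u_t(0)=0 .
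\]
Here $\wp$ is any finite positive measure on $(0,1)$ with $\wp_1=1$, where $\wp_k=\int z^k\wp(dz)$. The rate $B$ is nonnegative and continuous on $\mathbb R\times[0,\infty)$, positive for $x>0$, and $B(t,x)\circ\vartheta=B(t+1,x)$. With $b(t)=\min(1,\inf_{x\ge1}B(t,x))$, we assume that
\[
\bar b=\E\int_0^1b(t)\,dt>0,\qquad\E\sup_{[0,1]\times[0,A]}B<\infty\quad\text{for all }A>0 .
\]
Solutions are defined by $u_t=u_0M_{0,t}$, where $M_{v,t}$ is given on $\X=[0,\infty)$ by the Duhamel series
\begin{equation}\label{eq:dyson}
M_{v,t}f(x)=\sum_{r\ge0}\int f(x(t))\,\e^{-\int_v^tB(t',x(t'))dt'}\prod_{i=1}^rB(t_i,x(t_i-))\,\wp(dz_i)\,dt_i .
\end{equation}
The integral is over $v<t_1<\dots<t_r<t$ and over the ratios $z_i$. The path $x(\cdot)$ starts from $x$, moves at speed $1$, and is multiplied by $z_i$ at time $t_i$.

\begin{theo}\label{th:GF}
Let $k>1$ and $V(x)=1+x^k$. There exist constants $\Lambda\ge0$ and $\sigma>0$, and a random positive function $h\in\B(V)$, measure $\gamma\in\M_+(V)$ and finite number $C$, with the following properties. The solution $\bar u_t=\gamma M_{0,t}$ satisfies $\frac1t\log\bar u_t(V)\to\Lambda$ almost surely, and the profiles $\bar u_n/\bar u_n(V)$ form a stationary sequence. Almost surely, for all $u_0\in\M(V)$ and $t\ge0$,
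\[
\|u_t-u_0(h)\bar u_t\|_{\M(V)}\le C\e^{-\sigma t}\,\bar u_t(V)\,\|u_0\|_{\M(V)} .
\]
\end{theo}

For rates which do not depend on time, see \cite{BCGM,CGY} and the references there.

\begin{proof}
Let $\mathcal L_tf(x)=f'(x)+B(t,x)\big(\int f(zx)\wp(dz)-f(x)\big)$. If $f$ is positive and $C^1$ and $\mathcal L_tf\le a(t)f$, then $\exp(\int_v^ta)f$ is a supersolution of Duhamel's equation. By induction on the partial sums of \eqref{eq:dyson}, it bounds $M_{v,t}f$. Since $\wp_k<1$, there is a constant $A_k$ such that
\[
\mathcal L_tV\le\Big(k+\wp_0\sup_{x\le A_k}B(t,x)\Big)V .
\]
So $\sup_{0\le v\le t\le1}\log^+\|M_{v,t}\|$ is integrable, for every $k>1$. Since $\wp_0>1$ and $B$ is locally bounded, $M_{0,t}\1\ge\1$. Thus $V$ is admissible for $M=M_{0,1}$, and $\Lambda=\Lambda_V\ge0$.

\emph{Drift.} Let $c=(1-\wp_k)/2$ and $\varepsilon=c\bar b/2$. Choose a positive $C^1$ function $\widetilde V$, proportional to $x^k$ for large $x$, with $\widetilde V'\le-\widetilde V$ on $[0,1]$ and $\widetilde V'\le\varepsilon\widetilde V$ everywhere. It is comparable to $V$, so it suffices to check Assumption {\bf A} for $\widetilde V$. By dominated convergence, there is $A\ge1$ such that $\int\widetilde V(zx)\wp(dz)\le(1-c)\widetilde V(x)$ for $x>A$.

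Let $R'$ be the part of $M$ coming from the paths whose divisions all occur at sizes larger than $A$. The corresponding generator, applied to $\widetilde V$, is at most $\widetilde V'-cB\widetilde V\le(\varepsilon-cb(t))\widetilde V$. Hence $R'\widetilde V\le\alpha'\widetilde V$, where $\alpha'=\exp(\varepsilon-c\int_0^1b)\ge\e^{-1}$ and $\E\log\alpha'=-\varepsilon$. Fix $\eta>0$ such that $\E\log(\alpha'+\eta)<0$.

\emph{Domination.} The kernel $G=M-R'$ only charges $[0,A+1]$. For $1<k'<k$, we get $G\widetilde V\lesssim M\1\lesssim1+x^{k'}$. So $G\widetilde V\le\eta\widetilde V$ beyond some random $A'$.

For $x\le A'$, the rate $B$ is bounded along the paths by some random $\bar B$. The paths whose last ratio $z_r$ exceeds $1-\delta$ have total mass at most $\bar B\e^{\wp_0\bar B}\wp((1-\delta,1))$. For the other paths, the final size is an affine function of $t_r$ with slope $z_r-1\le-\delta$. Their contribution therefore has a density bounded by $\delta^{-1}\wp_0\bar B\e^{\wp_0\bar B}$. Choose a small random $\delta$, and then a small random $y\in(0,1)$. We obtain
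\[
G\le R''+s\otimes\nu,\qquad R''\widetilde V\le\eta\widetilde V,
\]
where $s=\1_{[0,A']}$ and $\nu$ is a random multiple of Lebesgue measure on $[y,A+1]$. This is \ref{A1}, with $R=R'+R''$.

\emph{Minorization.} Fix $n\ge A+3$, and arbitrary $A''>0$ and $y'\in(0,1)$. We show that $M_{0,n}(x,\cdot)$ dominates a positive multiple of Lebesgue measure on $[y',A+1]$, uniformly in $x\le A''$. This implies \ref{A2}.

Choose $0<z_-<z_+<1$ with $\wp([z_-,z_+])>0$, and $r\ge2$ with $z_+^r(A''+n)\le y'/4$. In \eqref{eq:dyson}, keep only the paths with $r$ divisions, with ratios in $[z_-,z_+]$, at times $t_i=t-d_i$, where
\[
y'/4>d_1>\dots>d_r=0,\qquad n-A-1\le t\le n .
\]
The sizes at division lie in $[z_-^r,A''+n]$, so the weights of these paths are bounded below. The size just after time $t$ is at most $y'/2$. For fixed $(d_i,z_i)$, the final size is affine in $t$ with slope $z_1\cdots z_r-1\in(-1,0)$, and its range contains $[y',A+1]$. Integrating first in $t$ gives the claim.

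\emph{Conclusion.} Theorem~\ref{th:harris} gives the result at integer times. It extends to real times with a smaller $\sigma$, because $\sup_{n\le v\le t\le n+1}\log^+\|M_{v,t}\|=o(n)$. It remains to see that $h>0$. If $\nu(h_1)=0$ almost surely, then $\lambda_{0,n}h\le R_{0,n}h_n$, which contradicts \ref{A1}. So $\nu_n(h_{n+1})>0$ for infinitely many $n$, and the minorization gives $h>0$ everywhere.
\end{proof}

\subsection{Quasi-stationarity and pinning}

Let $M$ be the transition kernel of an absorbed Markov chain in random environment, so that $M\1\le\1$. Proposition~\ref{prop:suff} gives a simple way to check the hypothesis of the next statement.

\begin{coro}
Suppose that Assumption {\bf A} holds for a finite admissible weight $V\ge1$. There are $\sigma'>0$ and a finite random $C'$ such that, almost surely, for all $n$ and all $x$ with $h(x)>0$,
\[
\Big\|\frac{\delta_xM_{0,n}}{M_{0,n}\1(x)}-\frac{\gamma_n}{\gamma_n(\1)}\Big\|_{\M(\1)}\le C'\,\frac{V(x)}{h(x)}\,\e^{-\sigma'n}.
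\]
\end{coro}

\begin{proof}
By \eqref{eq:conv}, the left-hand side is at most $2C\e^{-\sigma n}V(x)/(h(x)\gamma_n(\1))$. Since $\lambda\gamma_1(\1)\le\gamma(\1)$, Lemma~\ref{lem:temp} gives $\gamma_n(\1)=\e^{o(n)}$.
\end{proof}

Theorem~\ref{th:class} also applies when no deterministic weight is available. Let $P$ be the lazy simple random walk on $\Z^d$, let $\zeta$ be a random potential, and set $M(x,y)=\e^{\zeta(x)}P(x,y)$. Take $s=\1_{\{0\}}$ and $\nu=M(0,\cdot)$. Then $F(u)$ is the quenched free energy of a directed polymer with bulk disorder and a reward $u$ on a defect line. Assumption {\bf B} holds as soon as $\zeta(0)$ is integrable and this free energy is finite. So there are eigenelements with a spectral gap throughout the localized phase $u>u_c$, in every dimension and with no independence assumption.

Noise can remove the intermediate case of the trichotomy. Consider the age-structured model on $\{0,1,\dots\}$ with $R(x,\cdot)=\delta_{x+1}$, $\nu=\delta_0$ and $s(x)=\e^{\beta\zeta}\kappa(x+1)$. Here $\kappa(n)$ is the probability on $n\ge1$ proportional to $n^{-a}$, with $a>2$, and $(\zeta_n)$ is a sequence of independent standard Gaussian variables. For $\beta=0$ we have $u_c=0$ and $F'(0+)=1/\sum_nn\kappa(n)>0$, so eigenelements exist without a spectral gap. For $\beta>0$, the smoothing theorem of Giacomin and Toninelli \cite{GT2} states that $0\le F(u)\le c\,(u-u_c)^2$ for $u\ge u_c$ and some constant $c$. Hence $F'(u_c+)=0$, and for every $u$ the existence of proper eigenelements already implies a spectral gap. With stretched exponential tails, a corner at $u_c$ can survive the noise \cite{Lac}.

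\subsection{Comments and perspectives}

The rate $\sigma$ is deterministic, but we have not made it explicit. It depends on the speed of convergence in the ergodic theorems used in \eqref{eq:m}. For the same reason, we only know that $C$ grows subexponentially along orbits. For mixing environments one may hope to extract moments of $C$ from Lemma~\ref{lem:det}. This would be a first step towards limit theorems for $\log\lambda_{0,n}$ and towards the study of critical branching processes with general types.

Theorem~\ref{th:class} uses a one-step minorization with a logarithmic moment, which Theorem~\ref{th:harris} does not need. Finally, the case $F'(0+)=0$ gathers the analogues of null recurrence and of transience, and we do not separate them here.

\end{document}
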